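\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\Hc{\mathcal{H}}
\def\Ol{\mathcal{O}}
\def\BB{\mathbf{B}}
\def\Qb{\breve{\mathbb{Q}}_p}
\def\Fl{\mathscr{F}\ell}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}
\def\Gal{\mathrm{Gal}}
\def\Tr{\mathrm{Tr}}
\def\Frac{\mathrm{Frac}\,}
\def\ad{\mathrm{ad}\,}
\def\osc{\mathrm{osc}}
\def\lan{\langle}
\def\ran{\rangle}
\def\ov{\overline}
\def\wh{\widehat}
\def\wt{\widetilde}

\begin{document}

\title{Rational points of $p$-adic period domains over complete fields}
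\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Chen-Fargues-Shen and Shen, the admissible and weakly admissible loci of a basic datum coincide exactly in the fully Hodge-Newton decomposable case. We determine when they have the same points over a given complete field $K$. For a minuscule cocharacter and an arbitrary $K$, this happens if and only if the datum is fully Hodge-Newton decomposable or the tilt of $K$ is trivially valued. The same criterion governs the open Newton and Harder-Narasimhan strata on the Hodge-Tate side, and it extends to non basic data. For general cocharacters it holds after passing to the maximal almost tame extension of $K$, and we show that it is false without this passage.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article builds on Shen's paper \cite{Sh}, whose main theorem decides when every weakly admissible point of a $p$-adic flag variety, or of a $B_{dR}^+$-affine Schubert cell, is admissible. That theorem concerns points with values in algebraically closed fields. Here we fix the field of values, and we let it be any complete field.

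We first recall the setting. Let $G$ be a connected reductive group over $\Q_p$, let $\{\mu\}$ be a geometric conjugacy class of cocharacters with reflex field $E$, and let $b\in G(\Qb)$. A geometric point $x$ of the Schubert cell $\Gr_\mu$ over $\breve E$ defines a modification $\E_{b,x}$ of the $G$-bundle $\E_b$ on the Fargues-Fontaine curve. There are open subspaces
\[\Gr^a_{\mu,b}\subset \Gr^{wa}_{\mu,b}\subset\Gr_\mu .\]
On the first, $\E_{b,x}$ is semi-stable. On the second, it is not destabilized by any parabolic reduction coming from the isocrystal. For minuscule $\mu$ these are subspaces $\Fl(G,\mu,b)^a\subset\Fl(G,\mu,b)^{wa}$ of the flag variety. For the triple $(G,\mu^{-1},1)$, which is the Hodge-Tate side, they are the open Newton stratum and the open Harder-Narasimhan stratum.

Two extreme cases of our question are understood. If $K$ is finite over $\breve E$, the two loci have the same $K$-points. This is the theorem of Colmez-Fontaine \cite{CF}; for Schubert cells see \cite{Vi} Theorem 5.2 and \cite{CT} Theorem 5.10. At the other extreme, for $[b]\in B(G,\mu)$ basic, Theorems 1.1 and 1.2 of \cite{Sh} state that
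\begin{equation}\label{E:Shen}
\begin{split}
B(G,\mu)\text{ is fully Hodge-Newton decomposable}\ &\Longleftrightarrow\ \Gr^a_{\mu,b}=\Gr^{wa}_{\mu,b}\\
&\Longleftrightarrow\ \Gr_{\mu^{-1}}^{Newt=[b]}=\Gr_{\mu^{-1}}^{HN=[b]}.
\end{split}
\end{equation}
The group theoretic condition is that of G\"ortz-He-Nie \cite{GHN}. For minuscule $\mu$ the first equivalence is due to Chen-Fargues-Shen \cite{CFS}, after work of Hartl \cite{H2} for $\GL_n$. It was extended to non basic $b$ by Chen \cite{Ch2} for minuscule $\mu$, and recently by Wu \cite{Wu} for all $\mu$.

Let $K$ be any extension of $\breve E$ which is complete for a rank one valuation, and let $K^\flat=\varprojlim_{x\mapsto x^p}K$. We call $K$ \emph{deep} if $K^\flat$ is non trivially valued, that is, if some $a\in K$ with $0<|a|<1$ has a compatible system of $p$-power roots in $K$. Otherwise we call $K$ \emph{shallow}. Perfectoid fields are deep. A deep field need not contain a perfectoid field, and a shallow field can have a divisible value group (Example \ref{X:fields}).

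\begin{theorem}[Theorem \ref{T:main}]\label{T1}
Let $\mu$ be minuscule, $[b]\in B(G,\mu)$ basic, and $K$ any complete extension of $\breve E$. Then the following are equivalent:
\begin{enumerate}
\item $B(G,\mu)$ is fully Hodge-Newton decomposable, or $K$ is shallow;
\item $\Fl(G,\mu,b)^a(K)=\Fl(G,\mu,b)^{wa}(K)$;
\item $\Fl(G,\mu^{-1})^{Newt=[b]}(K)=\Fl(G,\mu^{-1})^{HN=[b]}(K)$.
\end{enumerate}
\end{theorem}

For algebraically closed $K$ this is \cite{Sh} Theorem 1.1, and for $K$ finite over $\breve E$ it is a case of the Colmez-Fontaine theorem. We deduce it from \eqref{E:Shen} and a statement about arbitrary $b$ and $\mu$. Call a finite extension of $K$ \emph{almost tame} if its trace has operator norm $1$, and let $\wt K$ be the completion of the union of these extensions.

\begin{theorem}[Theorems \ref{T:shallow} and \ref{T:deep}]\label{T2}
Let $G$, $\mu$, $b$ and $K$ be arbitrary.
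\begin{enumerate}
\item Suppose that $\mu$ is minuscule and $K$ is shallow, or that $\wt K$ is shallow. Then for every $x\in\Gr_\mu(K)$ the canonical reduction of $\E_{b,x}$ comes from the isocrystal. In particular $\Gr^a_{\mu,b}(K)=\Gr^{wa}_{\mu,b}(K)$.
\item Suppose that $K$ is deep. If $\Gr^a_{\mu,b}\neq\Gr^{wa}_{\mu,b}$, then $\Gr^a_{\mu,b}(K)\neq\Gr^{wa}_{\mu,b}(K)$.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{T1} holds for all $\mu$, with Schubert cells in place of flag varieties, whenever $K$ is deep or $\wt K$ is shallow. In particular it always holds over $\wt K$. One would like to have it for all $\mu$ and all $K$. This is impossible, even with a different definition of shallowness.

\begin{theorem}[Theorem \ref{T:counter}]\label{T3}
There is a shallow field $K$ over which weakly admissible does not imply admissible for $G=\GL_2$, $\mu=(2,-2)$ and $b=1$.
\end{theorem}

Indeed, over the same $K$ the implication holds for all minuscule data, fully Hodge-Newton decomposable or not. So when $\mu$ is non minuscule, $K$ is shallow and $\wt K$ is deep, the answer depends on the datum in a finer way. We do not classify that case.

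The proofs rest on three ideas.
\begin{itemize}
\item A Galois stable reduction of $\E_b$ factors into Lubin-Tate periods. We prove a theorem of Sen type over arbitrary complete fields, which shows that the periods not vanishing above $\infty$ are defined over the tilt of a finite extension of $\wt K$.
\item For minuscule $\mu$, a canonical reduction is determined by a single fiber. Applied at a Gauss point of the curve, this rigidity lets us descend from $\wt K^\flat$ to $K^\flat$.
\item In the other direction, we construct Zariski dense reductions of prescribed degree over the single field $\ov\F_p((u^{1/p^\infty}))$. This field embeds into the tilt of every deep field, and a well chosen embedding gives the required point.
\end{itemize}

The closest earlier result on the role of the field is in equal characteristic. Hartl (\cite{H1} Theorem 2.5.3) proved that weakly admissible Hodge-Pink structures are admissible if, after making the residue field algebraically closed, the base field contains no element $a$ with $0<|a|<1$ together with all its $q$-power roots. He also gave counterexamples without this hypothesis. Our notion of shallow field is modelled on his condition. Descending the Harder-Narasimhan filtration to the isocrystal is the strategy of the proofs of the Colmez-Fontaine theorem in \cite{Be} and \cite{FF}. We also use the weak admissibility of generic filtrations (cf.\ \cite{FR}), Chen's argument that they have large monodromy (\cite{Ch1}, see also \cite{GLX}), and the idea from \cite{Ch2, Wu} of moving a non admissible point by automorphisms of $\E_b$.

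The article is organized as follows. Section 2 contains the valuation theory, and section 3 collects facts on parabolic reductions. Sections 4 and 5 prove the two parts of Theorem \ref{T2}, without using \eqref{E:Shen}. Section 6 derives the criteria, and section 7 constructs the counterexample.

\section{Deep fields and almost tame extensions}

Let $k=\ov\F_p$. In this section $K$ is a complete extension of $\Qb$, with any normalization of the absolute value. We write $C$ for its completed algebraic closure and $\Gamma_K$ for its absolute Galois group. By \cite{Ax} there is a constant $A_0$ such that
\begin{equation}\label{E:Ax}
\mathrm{dist}(z,\ov K^H)\le A_0\sup_{\tau\in H}|\tau z-z|
\end{equation}
for all $z\in C$ and all closed subgroups $H\subset\Gamma_K$. So $C^H$ is the closure of $\ov K^H$, and $K^\flat=(C^\flat)^{\Gamma_K}$. Taking products of conjugates, we see that a finite extension of $K$ is deep if and only if $K$ is. If $K\subset K'\subset C$ is a closed subfield, then $C$ is also the completed algebraic closure of $K'$, so $K'=C^{\Gamma_{K'}}$ is the closure of $K'\cap\ov K$.

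\begin{example}\label{X:fields}
\rm The completion of $\Qb(T^{1/p^\infty})$ for a Gauss norm with $|T|\notin|p|^\Q$ is deep. It has no perfectoid subfield, since $|p|^{1/p}$ is not a value. On the other hand, let $\Sigma\subset\mathbb R_{>0}$ be any subgroup containing $|p|$, and let $K$ be the completion of $\Qb(T_r:r\in\Sigma)$ for the Gauss norm with $|T_r|=r$. Its value group is $\Sigma$. Leading terms give a homomorphism from $K^\times$ to the multiplicative group of a purely transcendental extension of $k$, in which only constants are infinitely $p$-divisible. Hence $K$ is shallow.
\end{example}

\subsection{Almost tame extensions}
We write $\|\cdot\|$ for operator norms. For finite extensions $K''|K'|K$ we have
\[\|\Tr_{K''/K}\|=\|\Tr_{K''/K'}\|\,\|\Tr_{K'/K}\|\le1,\]
because $\Tr_{K''/K'}$ is $K'$-linear. We call $K'|K$ \emph{almost tame} if $\|\Tr_{K'/K}\|=1$. The name is borrowed from Temkin \cite{Te}.

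\begin{lemma}\label{L:inertia}
Let $M|K$ be finite Galois and $I=\{\tau\in\Gal(M/K):\|\tau-1\|<1\}$. Then $I$ is a normal $p$-subgroup, and a subextension of $M$ is almost tame if and only if it lies in $M^I$.
\end{lemma}
\begin{proof}
As the Galois group acts by isometries, $I$ is a normal subgroup. If $\tau\in I$ has order $n$ prime to $p$, then $1+\tau+\dots+\tau^{n-1}$ is at distance $<1$ from $n$. It is therefore invertible, so $\tau=1$. Hence $q=\#I$ is a power of $p$.

Let $H$ be a subgroup not containing $I$. The trace from $M^H$ to $M^{IH}$ is a sum of $[I:I\cap H]$ elements of $I$. This index is divisible by $p$, so the trace has norm $<1$, and $M^H|K$ is not almost tame.

It remains to treat $M^I$. Let $c<1$ bound $|p|$ and all $\|\tau-1\|$ with $\tau\in I$, and let $c<c'<1$. For $\tau\notin I$ choose $x\in M^\times$ with $|\tau x/x-1|^q>c'$, and let $y_\tau\in M^I$ be the norm of $x$. Then $\tau y_\tau/y_\tau-1$ differs from $(\tau x/x-1)^q$ by at most $c$, so $|\tau y_\tau-y_\tau|>c'|y_\tau|$. On $\Sigma=\Gal(M^I/K)$ the function
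\[\gamma\longmapsto\prod_{1\ne\tau\in\Sigma}\frac{\gamma y_\tau-\tau y_\tau}{y_\tau-\tau y_\tau}\]
is $1$ at the identity and $0$ elsewhere. Expand it as $\sum_i a_i\gamma(b_i)$, where $|a_ib_i|\le c'^{-\#\Sigma}$. Summing over $\gamma$ gives $1=\sum_i a_i\Tr(b_i)$. So $\|\Tr_{M^I/K}\|\ge c'^{\#\Sigma}$, and we let $c'$ tend to $1$.
\end{proof}

By the lemma, the union $K^{at}$ of the almost tame extensions is a Galois extension of $K$, and $M^{at}=MK^{at}$ for every finite $M|K$. Let $\wt K$ be its completion. Then $\wt M=M\wt K$ is finite over $\wt K$. For finite $K'\subset K^{at}$, multiplicativity gives $\|\Tr_{MK'/K'}\|=\|\Tr_{M/K}\|$. In the limit, $\|\Tr_{M\wt K/\wt K}\|=\|\Tr_{M/K}\|$. By Krasner's lemma, $\wt K$ therefore has no non trivial almost tame extension.

For $K=\Qb$, almost tame means that the trace is surjective on integers, that is, tame. In this case $\wt K$ has value group $|p|^{\Z_{(p)}}$ and is shallow.

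\subsection{A theorem of Sen type}
For discretely valued fields, the next statement is part of the theorem of Sen \cite{Se2} and Ohkubo \cite{Oh} on $C$-admissible representations. The monotonicity in the proof is a weak form of an inequality of Hyodo \cite{Hy}.

\begin{proposition}\label{P:Sen}
Let $\psi:\Gamma_K\to\Q_p$ be a continuous homomorphism. If there is $z\in C$ with $\tau z-z=\psi(\tau)$ for all $\tau$, then $\psi$ factors through $\Gal(K^{at}/K)$.
\end{proposition}
\begin{proof}
We may assume that the image is $\Z_p$. Let $K_n$ be the layers of the corresponding extension, and let $\psi(\gamma)=1$. By \eqref{E:Ax} there is $z_n\in K_n$ with $|z-z_n|\le 2A_0|p^n|$. The element $1-(\gamma z_n-z_n)=(\gamma-1)(z-z_n)$ of $K_n$ has trace $p^n$. Hence
\begin{equation}\label{E:tracebound}
\|\Tr_{K_n/K}\|\ge 1/(2A_0)\qquad\text{for all }n.
\end{equation}
Let $r_n$ be the norm of $\gamma^{p^n}-1$ on $K_{n+1}$, so that $\|\Tr_{K_{n+1}/K_n}\|\le\max(r_n,|p|)$. We claim that if $r_n<1$, then $r_{n+1}\le\max(r_n,|p|)$. Granting this, \eqref{E:tracebound} forces $r_n=1$ for all $n$, and Lemma \ref{L:inertia} finishes the proof.

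Put $\tau=\gamma^{p^n}$, and let $j$ be the norm of $\tau-1$ on $K_{n+2}$. Since $K_{n+1}|K_n$ is not almost tame, the subgroup $I$ of the cyclic group $\Gal(K_{n+2}/K_n)$ is the whole group. So $j<1$. For $x\in K_{n+2}^\times$ put $\eta=\tau x/x-1$. The norm of $1+\eta$ down to $K_{n+1}$ has the form $\tau y/y$, so it is within $r_n$ of $1$. The conjugates of $\eta$ over $K_{n+1}$ are within $jr_{n+1}$ of $\eta$. Thus $|\eta|^p\le\max(r_n,|p|,jr_{n+1})$. As $\tau^p-1\equiv(\tau-1)^p$ modulo $p\Z[\tau]$, we get
\[r_{n+1}\le\max(j^p,|p|)\le\max(r_n,|p|,jr_{n+1}).\]
Since $j<1$, the claim follows.
\end{proof}

Let $\sigma$ be the Frobenius of $\Qb$.

\begin{corollary}\label{C:Sen}
Let $F=\Q_{p^h}$ and let $\chi:\Gamma_K\to1+p^2\Ol_F$ be a continuous character. Suppose that for each $0\le i<h$ there is $w_i\in C^\times$ on which $\Gamma_K$ acts by $\sigma^i\circ\chi$. Then $\chi$ factors through $\Gal(K^{at}/K)$.
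\end{corollary}
\begin{proof}
The target is torsion free, so we may replace $K$ by a finite extension. After dividing by elements of $K$ we can then assume $|w_i-1|<1$. Now $\sigma^i\circ\log\chi$ is the coboundary of $\log w_i$. Every $\Q_p$-linear form on $F$ is an $F$-linear combination of the $\sigma^i$, so Proposition \ref{P:Sen} applies to each coordinate of $\log\chi$.
\end{proof}

\subsection{Averaging}
Let a profinite group $\Gamma$ act continuously by isometric automorphisms on a complete field $L$ of any characteristic. Put $\osc(a)=\sup_{\gamma\in\Gamma}|\gamma a-a|$.

\begin{lemma}\label{L:average}
Let $A\ge1$ and $0<c<1$. Suppose that for each open normal subgroup $U$, with coset representatives $S\subset\Gamma$, there is $e\in L$ such that
\[|e|\le A,\qquad |ue-e|\le c\quad(u\in U),\qquad \Big|1-\sum_{\gamma\in S}\gamma e\Big|\le c.\]
Then for every $a\in L$ there is $a'\in L^\Gamma$ with $|a-a'|\le A\,\osc(a)$.
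\end{lemma}
\begin{proof}
Assume $\osc(a)>0$, and choose $U$ with $|ua-a|\le c\,\osc(a)/A$ for $u\in U$. Put $a_1=a+\sum_{\gamma\in S}\gamma(e)(\gamma a-a)$, so that $|a_1-a|\le A\,\osc(a)$. For $\tau\in\Gamma$, replace each $\tau\gamma$ by its representative in $S$. This shows that $\tau a_1-a_1$ differs from $(\tau a-a)(1-\sum_S\gamma e)$ by at most $c\,\osc(a)$. Hence $\osc(a_1)\le c\,\osc(a)$. Iterate and pass to the limit.
\end{proof}

Now let $L\supset k$ be a perfectoid field of characteristic $p$. Let $\BB_L^b\subset W(L)[1/p]$ be the ring of sums $\sum[x_n]p^n$ with bounded $x_n$. For $0<\rho<1$ it has the multiplicative norm $|x|_\rho=\max|x_n|\rho^n$. Its completion for all these norms is the ring $\BB_L$ of \cite{FF}. Let $\Hc_\rho(L)$ be the completion of $\Frac\BB^b_L$ for $|\cdot|_\rho$. It is a complete extension of $\Qb$ containing $\BB_L$. The map $a\mapsto([a^{1/p^n}])_n$ embeds $L$ in its tilt, and the resulting map $\theta:\BB_L\to\Hc_\rho(L)$ is the inclusion.

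We say that $\rho$ is \emph{irrational for $L$} if $\rho^n\notin|L^\times|$ for all $n\neq0$. Then every non zero element of $\BB_L^b$ has a unique dominant term, so it is invertible in the closure of $\BB^b_L$. Hence $\BB^b_L$ is dense in $\Hc_\rho(L)$.

\begin{proposition}\label{P:descent}
Let $\Gamma$ act on $L$ as above, trivially on $k$. Let $\rho$ be irrational for $L$ and $\Hc=\Hc_\rho(L)$. Suppose that for every open normal subgroup $U$ the extension $\Hc^U|\Hc^\Gamma$ is almost tame with Galois group $\Gamma/U$. If some $a\in L$ satisfies $\osc(a)<|a|<1$, then $L^\Gamma$ is non trivially valued.
\end{proposition}
\begin{proof}
For $x=\sum[x_n]p^n\in\BB^b_L$ put $\kappa(x)=x_0$. This map is $\Gamma$-equivariant and $|\kappa(x)|\le|x|_\rho$. We claim that
\begin{equation}\label{E:const}
|\kappa(x+y)-\kappa(x)-\kappa(y)|\le\rho\max(|x|_\rho,|y|_\rho).
\end{equation}
Let $x^-,y^-$ be the sums of the terms with $n<0$. Then $\kappa(x+y)=\kappa(x^-+y^-)+x_0+y_0$. The coefficients of $x^-$ and $y^-$ are bounded by the right side of \eqref{E:const}. So are those of $x^-+y^-$, since $[w]W(\Ol_L)[1/p]$ is an additive group for each $w\in L$. This proves the claim.

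Fix $1<A<1/\rho$. Given $U$, there is $e_0\in\Hc^U$ of trace $1$ with $|e_0|_\rho\le A$. Choose $e_1\in\BB_L^b$ within $\rho$ of $e_0$. By \eqref{E:const}, $e=\kappa(e_1)$ satisfies the conditions of Lemma \ref{L:average} with $c=\rho A$. For large $n$ we have $A\,\osc(a^{p^n})=A\,\osc(a)^{p^n}<|a|^{p^n}$. The lemma then gives an invariant of absolute value $|a|^{p^n}$.
\end{proof}

\section{Parabolic reductions of $G$-bundles on the Fargues-Fontaine curve}

This section fixes notation and lists the known results that we use.

\subsection{Period rings}
Let $\Omega\supset k$ be an algebraically closed perfectoid field of characteristic $p$, with curve $X_\Omega$, and let $\BB=\BB_\Omega$. Put $F=\Q_{p^h}$. The first three facts below are in \cite{FF} chapters 4 and 6.
\begin{enumerate}
\item[(B1)] The map $\ell(u)=\sum_{n\in\Z}p^n[u^{p^{-hn}}]$ is a homeomorphism from $\mathfrak m_\Omega$ onto $\BB^{\varphi^h=p}$. For $c\in F$ write $c\,\ell(u)=\ell(c\cdot u)$. If $c\in\Ol_F$, then $c\cdot u=\bar cu+\cdots$ is a power series in $u$ over $k$.
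\item[(B2)] The space $\BB^{\varphi^h=p^d}$ is $0$ for $d<0$ and $F$ for $d=0$. For $d>0$ each non zero element is a product of $d$ elements of $\BB^{\varphi^h=p}$, unique up to order and $F^\times$.
\item[(B3)] If $\Omega=C^\flat$, the kernel of $\theta:\BB^{\varphi^h=p}\to C$ is a line $Ft_h$, defined over $\C_p^\flat$. The group $\Gamma_{\Qb}$ acts on it by the Lubin-Tate character $\chi_{LT}$, whose image is $\Ol_F^\times$.
\item[(B4)] Let $K_\infty|\Qb$ be an infinite Galois extension whose group is a $p$-adic Lie group. Then $\wh K_\infty$ is perfectoid and $\wh K_\infty^\flat\simeq k((u^{1/p^\infty}))$, by Sen's theorem \cite{Se1} and the theory of the field of norms \cite{Wi}. Moreover $(\BB_{\C_p^\flat})^{\Gamma_{K_\infty}}=\BB_{\wh K_\infty^\flat}$ (\cite{FF} chapter 7).
\end{enumerate}

\subsection{The two loci}
Let $\xi$ be a uniformizer of $B_{dR}^+=B_{dR}^+(C)$. As in \cite{Sh}, we put $t^\mu=\mu(\xi)^{-1}$, and $\Gr_\mu(C)$ is the $G(B_{dR}^+)$-orbit of $t^\mu$ in $G(B_{dR})/G(B_{dR}^+)$. For $K\supset\breve E$, the set $\Gr_\mu(K)$ of $\mathrm{Spd}\,K$-points is $\Gr_\mu(C)^{\Gamma_K}$. If $\mu$ is minuscule, the kernel of $G(B_{dR}^+)\to G(C)$ acts trivially on $\Gr_\mu(C)$, and $\Gr_\mu(K)=\Fl(G,\mu)(K)$.

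Parabolic reductions $s$ of $\E_b$ correspond bijectively to parabolic reductions $s_x$ of $\E_{b,x}$ (\cite{CFS} Lemma 2.4). A parabolic subgroup $Q\subset G_{\Qb}$ is \emph{$b$-stable} if $b\sigma(Q)b^{-1}=Q$. It then defines a reduction of $\E_b$, and we call such reductions \emph{constant}. The nilradical of $\mathrm{Lie}\,Q$ is a sub-isocrystal of $(\mathfrak g_{\Qb},\mathrm{Ad}(b)\sigma)$, so it defines a subbundle $\mathfrak n_{Q,x}\subset\ad\E_{b,x}$.

The point $x$ is \emph{admissible} if $\E_{b,x}$ is semi-stable, and \emph{weakly admissible} if $\deg\mathfrak n_{Q,x}\le0$ for all $b$-stable $Q$. These are the usual notions; see \cite{CFS} Proposition 2.7, \cite{Sh} Propositions 2.6 and 6.17, and \cite{Vi} section 4.

The map $\Gr_{G,\mu}(C)\to\Gr_{G_{ad},\mu}(C)$ is an equivariant bijection, and all these notions depend only on $G_{ad,\Qb}$ with the automorphism $\mathrm{Int}(b)\circ\sigma$. An adjoint group is the twist of its quasi-split inner form by a basic element. So in sections 4 and 5 we may and do assume that \emph{$G$ is adjoint and quasi-split}. We may also replace $b$ by a $\sigma$-conjugate, since $G(\Qb)$ preserves $\Gr_\mu(K)$.

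\subsection{Slopes of reductions}
Let $G$ be quasi-split, with $T\subset B=TU$ over $\Q_p$ and relative simple roots $\Delta_0$. For $\alpha\in\Delta_0$, let $P_\alpha$ be the corresponding maximal standard parabolic. Let $\omega_\alpha$ be the sum of the fundamental weights above $\alpha$, taken in the span of the roots. A superscript $-$ denotes an opposite subgroup. For a standard Levi $M$ and $\lambda\in X_*(T)_\Q$, let $\lambda_M$ be the average of $\lambda$ under $W_M$ and the Galois group.

A reduction $s$ to $P=MN$ has a Levi bundle, which is an $M$-bundle, and a slope vector $v(s)$, which is central in $M$. For $P=P_\alpha$ we put $\deg_\alpha s=\lan v(s),\omega_\alpha\ran$. If $P$ is standard, the character $\det\mathfrak n$ is a positive combination of the $\omega_\alpha$ with $P\subset P_\alpha$. So $x$ is weakly admissible if and only if $\deg_\alpha s_x\le0$ for all $\alpha$ and all constant reductions $s$ to $P_\alpha$. The bundle $\E_b$ is canonically trivial over $B_{dR}^+$, so a reduction $s$ of $\E_b$ gives a point $\hat s\in(G/P)(B_{dR}^+)$. Its image in $(G/P)(C)$ is the \emph{fiber} of $s$.

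\begin{enumerate}
\item[(R1)] (\cite{Fa}, \cite{CFS} Theorem 1.8.) Every reduction $s$ of $\E$ to a standard parabolic satisfies $v(s)\le\nu(\E)$. A reduction to $P$ whose Levi bundle is semi-stable, and whose slope vector is positive on the roots of $N$, is the canonical reduction. Any reduction to $P$ with the same slope vector is equal to it. We have $\nu(\E_b)=-w_0\nu_b$ for $\nu_b$ dominant. Semi-stable bundles are classified by $c_1\in\pi_1(G)_{\Gamma_{\Q_p}}$.
\item[(R2)] (\cite{Sh} subsection 6.3 and Lemma 6.6.) Let $\hat s=gP$ with $g\in G(B_{dR}^+)$. Write $x\in\Gr_\mu(C)$ as $gny$, with $n\in N(B_{dR})$ and $y\in\Gr_{M,\lambda}(C)$. Then $\lambda_{dom}\le\mu$, and the Levi bundle of $s_x$ is the modification by $y$ of that of $s$. In particular $v(s_x)=v(s)+\lambda_M$. This is a local statement at $\infty$, valid for any $s$, and also for $P^-$.
\end{enumerate}

Finally, let $V=\bigwedge^{\dim N}\mathfrak g$, so that the line $\det\mathfrak n$ embeds $G/P$ in $\mathbb P(V)$. A reduction $s$ of $\E_b$ on $X_\Omega$ is determined by the line subbundle it defines in $\E_b(V)$. This subbundle is the image of a map $\Ol(-d)\to\E_b(V)$, that is, of a vector
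\[f\in V\otimes\BB,\qquad b\varphi(f)=p^df,\]
which is unique up to $\Q_p^\times$. The line through $f$ is a point of $(G/P)(\Frac\BB)$, which we call the \emph{period} of $s$. It is defined over $\Qb$ if and only if $s$ is constant. If $\Omega=C^\flat$, it maps to $\hat s$ under $\Frac\BB\subset B_{dR}$, and the fiber of $s$ is the line through $\theta(f)$.

\section{Points over shallow fields}

In this section we prove the following theorem.

\begin{theorem}\label{T:shallow}
Suppose that $\wt K$ is shallow, or that $\mu$ is minuscule and $K$ is shallow. Let $x\in\Gr_\mu(K)$, and let $s$ be the reduction of $\E_b$ such that $s_x$ is canonical. Then $s$ is constant. Consequently $\Gr^a_{\mu,b}(K)=\Gr^{wa}_{\mu,b}(K)$.
\end{theorem}

The last assertion follows from the first, since a non trivial canonical reduction has a nilradical of positive degree.

\subsection{Factorization of the period}\label{S:factor}
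By uniqueness, $s$ is stable under $\Gamma_K$. So its vector $f$ satisfies $\tau f\in\Q_p^\times f$ for $\tau\in\Gamma_K$. Choose $h$ and a basis $(e_i)$ of $V_{\Qb}$ with $(b\sigma)^he_i\in p^\Z e_i$, and write $f=\sum f_ie_i$. By (B1) and (B2),
\begin{equation}\label{E:factor}
f_i=c_i\prod_{j=1}^m\ell(u_j)^{n_{ij}},\qquad c_i\in F=\Q_{p^h},\quad 0\ne u_j\in\mathfrak m_{C^\flat}.
\end{equation}
Here the lines $F\ell(u_j)$ are distinct, and each occurs in a non zero $f_i$. The group $\Gamma_K$ permutes these lines. Our hypotheses survive finite extensions of $K$. So we may assume that $\Gamma_K$ acts on each $\ell(u_j)$ by a continuous character
\[\chi_j:\Gamma_K\longrightarrow1+p^2\Ol_F.\]
It then acts on $\varphi^i\ell(u_j)$ by $\sigma^i\circ\chi_j$.

\begin{proof}[Proof of Theorem \ref{T:shallow} when $\wt K$ is shallow]
Fix $j$. If $\theta(\varphi^i\ell(u_j))\ne0$ for all $0\le i<h$, then Corollary \ref{C:Sen} gives $u_j\in\wt K^\flat$, which is impossible. By (B3), each $\ell(u_j)$ is thus an $F$-multiple of some $\varphi^i(t_h)$ with $0\le i<h$.

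A ratio of two non zero coordinates of $f$ is therefore an $F$-multiple of $\prod_{i=0}^{h-1}\varphi^i(t_h)^{n_i}$, for some integers $n_i$. It is invariant, so the character $\prod_i(\sigma^i\circ\chi_{LT})^{n_i}$ of $\Gamma_{\Qb}$ is trivial on $\Gamma_K$. If some $n_i\ne0$, this character has infinite image, by linear independence of the $\sigma^i$. Then $K$ contains a perfectoid field by (B4), which is again impossible. So all the ratios lie in $F$, and $s$ is constant.
\end{proof}

\subsection{Minuscule cocharacters}
The minuscule hypothesis enters only through the next lemma.

\begin{lemma}\label{L:rigid}
Let $\mu$ be minuscule, $x\in\Gr_\mu(C)$, and $s_x$ canonical. Let $C''$ be a complete algebraically closed extension of $\Qb$. Let $s_1,s_2$ be the pullbacks of $s$ along two continuous $k$-embeddings $C^\flat\to C''^\flat$. If $s_1$ and $s_2$ have the same fiber in $(G/P)(C'')$, then $s_1=s_2$.
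\end{lemma}
\begin{proof}
Write the Levi bundle of $s$ as $\E_{b_M}$ with $b_M\in M(\Qb)$. By (R2) it has a semi-stable modification of some type $\lambda\in W\mu$, and $v(s)+\lambda_M=\nu(\E_{b,x})$. The locus in $\Fl(M,\lambda)$ where the modification of $\E_{b_M}$ is semi-stable is open (\cite{SW} 22.5) and non empty. So it has a point over a finite extension of $\Qb$, and hence over $C''$.

The Levi bundle of $s_1$ is again isomorphic to $\E_{b_M}$. Write $\hat s_1=g_1P$. By the above there is $y\in\Gr_{M,\lambda}(C'')$ such that, for $x''=g_1y$, the Levi bundle of $(s_1)_{x''}$ is semi-stable. Its slope vector is $v(s)+\lambda_M$, so $(s_1)_{x''}$ is canonical by (R1).

Since the fibers agree, we can write $\hat s_2=g_2P$ with $g_2\equiv g_1\bmod\xi$. As $\lambda$ is minuscule, $g_2y=g_1y=x''$. By (R2), $(s_2)_{x''}$ also has slope vector $v(s)+\lambda_M$. By (R1) it equals $(s_1)_{x''}$.
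\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shallow} when $\mu$ is minuscule]
Suppose that $s$ is not constant, so that $m\ge1$ in \eqref{E:factor}. We show that $K$ is deep.

Let $L\subset C^\flat$ be the smallest closed perfect subfield containing $k$ and the $u_j$. By (B1) it is stable under $\Gamma_K$. The action factors through a faithful action of the image $\Gamma$ of $(\chi_1,\dots,\chi_m)$. The field $L$ has a countable dense subfield, so there is a $\rho$ which is irrational for $L$. Let $C'$ be the completed algebraic closure of $\Hc_\rho(C^\flat)$, so that $C^\flat\subset C'^\flat$. Put
\[\Hc=\Hc_\rho(L)\subset C',\qquad K_1=\Hc^\Gamma,\]
and let $C_1\subset C'$ be the completed algebraic closure of $K_1$. The ratios of the $f_i$ lie in $K_1$.

\emph{We claim that $\Hc\subset C_1$.} It suffices to show that every $w=[u_j^{1/p^n}]$ lies in $C_1$. Indeed, then $u_j\in C_1^\flat$, so $L\subset C_1^\flat$, and the Teichm\"uller elements generate $\Hc$ topologically.

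Suppose that $r=\mathrm{dist}(w,C_1)>0$, and let $c\in\Qb$ with $|c|<r$. Then $|w+c-y|=|w-y|$ for all $y\in C_1$. So $w\mapsto w+c$ defines an isometric $C_1$-automorphism of $C_1(w)$. By amalgamation of valued fields, there are a complete algebraically closed $C''\supset C'$ and an isometric $C_1$-embedding $\iota:C'\to C''$ with $\iota(w)=w+c$.

Pull $s$ back along the inclusion $C^\flat\subset C''^\flat$ and along $\iota^\flat$. The two fibers have homogeneous coordinates $(f_i)$ and $(\iota f_i)$ in $C''$. They agree, because $\iota$ fixes $K_1$. By Lemma \ref{L:rigid}, $\iota^\flat(f)\in\Q_p^\times f$ in $V\otimes\BB_{C''^\flat}$. By (B2), $\iota^\flat(u_j)=c'\cdot u_{j'}$ for some $j'$ and some $c'\in F^\times$. Hence
\[w+c\in\big\{[(c'\cdot u_{j'})^{1/p^n}] : c'\in F^\times,\ 1\le j'\le m\big\}.\]
The set on the right is a countable union of compact sets, and does not depend on $c$. Compact subsets of $\Qb$ have empty interior, so by Baire's theorem countably many of them cannot cover the ball $|c|<r$. This contradiction proves the claim.

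It follows that $\Hc\cap\ov K_1$ is dense in $\Hc$. The group $\Gamma$ acts on this field faithfully, with open stabilizers and with fixed field $K_1$. So it is a Galois extension of $K_1$ with group $\Gamma$. The elements $\varphi^i\ell(u_j)\in\BB_L\subset C_1$ are non zero, and $\Gamma_{K_1}$ acts on them through $\sigma^i\circ\chi_j$. By Corollary \ref{C:Sen}, applied to $K_1$, the extension lies in $K_1^{at}$.

By (B1) we have $\osc(u_1)\le|u_1|^2<|u_1|$. Proposition \ref{P:descent} now shows that $L^\Gamma\subset K^\flat$ is non trivially valued.
\end{proof}

\section{Points over deep fields}

We now construct weakly admissible, non admissible points over a deep field. A field valued point of an irreducible variety over a field $F$ is called \emph{generic over $F$} if it lies over the generic point. Since $\Qb$ has infinite transcendence degree over $\Q_p$, every affine space has $\Qb$-points which are generic over $\Q_p$.

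\subsection{General position and specialization}
Recall that $b$ is \emph{decent} if $(b\sigma)^h=(h\nu_b)(p)\sigma^h$ for some $h$. Every class has a decent representative, and then $b$ and $\nu_b$ are defined over $F=\Q_{p^h}$ (\cite{RZ} chapter 1). Sub-isocrystals are graded by $\nu_b$, hence stable under $\sigma^h$. So they are defined over $F$, and so are all $b$-stable parabolics.

\begin{lemma}\label{L:position}
Let $b$ be decent and $\lambda$ dominant. Let $g\in G(B_{dR}^+)$ satisfy $\theta(g)\in yBw_0B$ for all $y\in G(F)$, and put $x=gt^\lambda$. Then every constant reduction $s$ to $P_\alpha$ satisfies
\[\deg_\alpha s_x=\deg_\alpha s+\lan w_0\lambda,\omega_\alpha\ran\le\lan\nu(\E_b)+w_0\lambda,\omega_\alpha\ran.\]
\end{lemma}
\begin{proof}
We have $\hat s=yP_\alpha$ with $y\in G(F)$. The big cell is open, so $y^{-1}g\in U(B_{dR}^+)w_0B(B_{dR}^+)$. As $B(B_{dR}^+)$ fixes $t^\lambda$, we get $y^{-1}x\in U(B_{dR}^+)t^{w_0\lambda}$. Apply (R2) and (R1).
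\end{proof}

Let $\Lambda=k((u^{1/p^\infty}))$, with completed algebraic closure $\Omega_0$, and let $R=\BB_\Lambda$. Concretely, $R$ consists of the series $f=\sum_{r\in\Z[1/p]}c_r[u]^r$, with $c_r\in\Qb$, such that $|c_r|\varrho^r\to0$ for all $0<\varrho<1$. Put $\|f\|_\varrho=\max|c_r|\varrho^r$, a continuous function of $\varrho$.

An element $a\in K^\flat$ with $0<|a|<1$ defines an embedding $\Lambda\to K^\flat$, $u\mapsto a$. It induces a map $f\mapsto f(a)$ from $R$ to $(B_{dR}^+)^{\Gamma_K}$, and $|\theta(f(a))|\le\|f\|_{|a|}$.

\begin{lemma}\label{L:special}
Let $K$ be deep and let $Z\subset R$ be a finite dimensional $F$-subspace. There is an $a$ as above such that $\theta(f(a))\ne0$ for all non zero $f\in Z$.
\end{lemma}
\begin{proof}
Choose $\varrho_0\in(0,1)$ outside $|p|^\Q$. A non zero $f\in Z$ has a term $c_r[u]^r$ with $\|f-c_r[u]^r\|_{\varrho_0}<|c_r|\varrho_0^r$. Keeping this term fixed, the inequality persists near $(f,\varrho_0)$ in $Z\times(0,1)$. Where it holds, it excludes $\theta(f(a))=0$ for $|a|=\varrho$. The unit sphere of $Z$ is compact, so every $a$ with $|a|$ close enough to $\varrho_0$ will do. Such an $a$ exists, because the value group of $K^\flat$ is non trivial and $p$-divisible.
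\end{proof}

\subsection{Dense reductions}
We call a reduction of $\E_b$ to $P=MN$ on $X_{\Omega_0}$ \emph{dense} if its period is defined over $\Frac R$ and is generic over $\Qb$. The period is then $nP$, where $n\in N^-(\Frac R)$ is generic over $\Qb$.

\begin{proposition}\label{P:nonbasic}
Suppose that $\nu_b$ is dominant and that $b$ lies in its centralizer. If $\lan\nu_b,\alpha\ran>0$, then $\E_b$ has a dense reduction $s$ to $P_\alpha$ with $\deg_\alpha s=-\lan\nu_b,\omega_\alpha\ran$.
\end{proposition}
\begin{proof}
The constant reduction given by $P_\alpha=MN$ has the stated degree. We move it by an automorphism of $\E_b$. The isocrystal $(\mathfrak n^-_{\Qb},\Phi=\mathrm{Ad}(b)\sigma)$ has negative slopes. So it has a basis $\Phi^ie_j$, $0\le i<h_j$, with $\Phi^{h_j}e_j=p^{-d_j}e_j$ and $d_j>0$. Choose distinct positive integers $m_j$ prime to $p$, and put
\[v=\sum_j\sum_{n\in\Z}[u]^{m_jp^n}\Phi^ne_j\in\mathfrak n^-\otimes R .\]
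The series converges and is fixed by Frobenius, so $\exp(v)$ is an automorphism of $\E_b$. It remains to show that the coordinates
\[f_{j,i}=\sum_{n\in\Z}p^{-d_jn}[u]^{m_jp^{i+h_jn}}\]
of $v$ are algebraically independent over $\Qb$.

Let $\Psi$ be a polynomial of degree $D\geq 1$ in which $f_{j_1,i_1}\cdots f_{j_D,i_D}$ has coefficient $c\ne0$. Fix $n_0$ with $p^{n_0}>D\max m_j$. Choose integers $n_l\equiv i_l\bmod h_{j_l}$, for $1\le l\le D$, at mutual distances greater than $2Dn_0$. Put $r=\sum_lm_{j_l}p^{n_l}$.

This is the only way to write $r$ as a sum of at most $D$ numbers $m_jp^n$. To see this, take a second expression, list the exponents $n$ of both in increasing order, and cut the list at each gap of length at least $n_0$. By the choice of $n_0$, the two sums agree block by block. The $n_l$ lie in different blocks. So each of these $D$ blocks contains exactly one term of the second sum, and that term is $m_{j_l}p^{n_l}$.

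Hence the coefficient of $[u]^r$ in $\Psi(f_{j,i})$ is $c$ times a positive rational number. It is not zero.
\end{proof}

For basic $b$ there are no such automorphisms. We use instead the periods of an auxiliary crystalline representation.

\begin{proposition}\label{P:basic}
Let $b$ be basic. Let $s_0$ be a reduction of $\E_b$ to $P_\alpha$, on some $X_\Omega$, with $\deg_\alpha s_0<0$. Then $\E_b$ has a dense reduction to $P_\alpha$ of the same degree.
\end{proposition}
\begin{proof}
\emph{Step 1: construction.} Write $P_\alpha=MN$, and let $\vartheta$ be the first Chern class of the Levi bundle of $s_0$. Let $\lambda$ be a positive integral multiple of the sum of the positive coroots, with $\deg_\alpha s_0+\lan\lambda,\omega_\alpha\ran>0$. Note that $w_0\lambda=-\lambda$. Choose a decent $b'\in M(\Qb)$, basic in $M$, whose $M$-bundle has first Chern class $\vartheta+\lambda$.

Let $s'$ be the constant reduction of $\E_{b'}$ given by $P_\alpha$. As $G$ is adjoint, slope vectors of $M$-bundles lie on a line. So $v(s')=v(s_0)+\lambda_M=c\lambda_M$ with $0<c<1$. This vector is dominant and equals $\nu(\E_{b'})$.

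Take $g_0\in U^-(\Qb)$ generic over $\Q_p$, and put $z=g_0t^\lambda\in\Gr_\lambda(\Qb)$. Since $\lambda_M\le\lambda$, Lemma \ref{L:position} shows that each constant reduction $s$ of $\E_{b'}$ to any $P_\beta$ satisfies $\deg_\beta s_z\le(c-1)\lan\lambda,\omega_\beta\ran<0$. Thus
\begin{equation}\label{E:strict}
\deg\mathfrak n_{Q,z}<0\qquad\text{for every $b'$-stable parabolic }Q\ne G.
\end{equation}
By Theorem \ref{T:shallow} for the field $\Qb$, the bundle $\E_{b',z}$ on $X_{\C_p^\flat}$ is semi-stable. Its first Chern class is the image of $\vartheta$, so it is isomorphic to $\E_b$. Fix an isomorphism. It turns $s'_z$ into a reduction of $\E_b$, of degree $\deg_\alpha s_0$ by Lemma \ref{L:position}. We show that this reduction is dense.

Away from $\infty$, the isomorphism is given by $\Pi\in G(\BB_{\C_p^\flat}[1/t_1])$ with $b\varphi(\Pi)=\Pi b'$. The period of our reduction is $\Pi P_\alpha$. Since $z$ is Galois invariant,
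\[\tau(\Pi)=r(\tau)^{-1}\Pi\qquad(\tau\in\Gamma_{\Qb})\]
for a continuous homomorphism $r:\Gamma_{\Qb}\to\mathrm{Aut}(\E_b)=J_b(\Q_p)\subset G(\Qb)$. Apply (B4) to the extension cut out by $r$ and the cyclotomic character. This identifies $\C_p^\flat$ with $\Omega_0$ in such a way that $\Pi\in G(\Frac R)$.

\emph{Step 2: the image of $r$ is Zariski dense in $G_{\Qb}$.} We adapt the argument of \cite{Ch1}. Let $H$ be the Zariski closure. It is stable under $\mathrm{Int}(b)\circ\sigma$. For a representation $V$ of $G$, the Galois representation $r$ on $(V_{\Qb})^{b\sigma}$ is crystalline. Its filtered isocrystal is $(V_{\Qb},b'\sigma)$ with the filtration given by $g_0\lambda g_0^{-1}$, and $\Pi$ is the comparison isomorphism (\cite{FF} chapter 10).

Consider the Tannakian category generated by these Galois representations. Its group for the crystalline fiber functor is $H'=\Pi^{-1}H\Pi$. So $H'$ is defined over $\Qb$ and is stable under $\mathrm{Int}(b')\circ\sigma$. The Hodge filtration is an exact tensor filtration of this fiber functor. Over an algebraic closure it is therefore split by a cocharacter $\lambda'$ of $H'$ (\cite{Saa} IV.2). The parabolic of $G$ attached to $\lambda'$ is the Borel subgroup $B'=g_0Bg_0^{-1}$.

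The Lie algebra $\mathfrak h'$ is a sub-isocrystal and $b'$ is decent, so the identity component $H'^\circ$ is defined over $\ov\Q_p$. The cocharacter $\lambda'$ is conjugate under $H'^\circ$ to one defined over $\ov\Q_p$. Hence the $H'^\circ$-orbit of $B'$ in $G/B$ is defined over $\ov\Q_p$. It contains a generic point, so it is open, and $\mathfrak h'+\mathrm{Lie}\,B'=\mathfrak g$. As $\mathfrak h'$ is graded by $\lambda'$, it contains all negative weight spaces of $\lambda'$. So $H'^\circ$ contains a maximal unipotent subgroup of $G$.

By Chevalley's theorem, such a group is the stabilizer of a line spanned by a sum of highest weight vectors. Hence $[Q,Q]\subset H'^\circ\subset Q$ for a parabolic $Q$, which is the normalizer of the unipotent radical of $H'$. It follows that $Q$ is $b'$-stable. Likewise $\Pi Q\Pi^{-1}$, the normalizer of the unipotent radical of $H$, is defined over $\Qb$ and $b$-stable. So $\mathfrak n_{Q,z}$ corresponds to a sub-isocrystal of $(\mathfrak g_{\Qb},\mathrm{Ad}(b)\sigma)$, and has degree $0$. By \eqref{E:strict} we have $Q=G$. Thus $H'=G$ and $H=G$.

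\emph{Step 3: conclusion.} A regular function on $G_{\Qb}$ which vanishes at $\Pi$ also vanishes at every $\tau(\Pi)=r(\tau)^{-1}\Pi$. By Step 2 it is zero. So $\Pi$, and with it $\Pi P_\alpha$, is generic over $\Qb$.
\end{proof}

\subsection{Construction of rational points}

\begin{theorem}\label{T:deep}
Let $K\supset\breve E$ be deep. If $\Gr^a_{\mu,b}\ne\Gr^{wa}_{\mu,b}$, then $\Gr^a_{\mu,b}(K)\ne\Gr^{wa}_{\mu,b}(K)$.
\end{theorem}
\begin{proof}
We may assume that $\nu_b$ is dominant, that $b$ lies in its centralizer $M_b$ (\cite{Ko} section 6), and that $b$ is decent. Let $x$ be a weakly admissible, non admissible point over some algebraically closed field. Put
\[\delta_\alpha=\lan\mu-\nu_b,\omega_\alpha\ran,\qquad \Delta_b=\{\alpha\in\Delta_0:\lan\nu_b,\alpha\ran>0\}.\]

\emph{Step 1: $\delta_\alpha\ge0$ for all $\alpha$.} Let $M_bN_b$ be the standard parabolic with Levi $M_b$. Write $x\in N_b^-(B_{dR})y$ with $y\in\Gr_{M_b,\lambda}$ and $\lambda$ dominant for $M_b$. For $\alpha\in\Delta_b$ the parabolic $P_\alpha^-$ is $b$-stable. Weak admissibility and (R2) give
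\begin{equation}\label{E:sandwich}
\lan\nu_b,\omega_\alpha\ran\le\lan\lambda,\omega_\alpha\ran\le\lan\mu,\omega_\alpha\ran\qquad(\alpha\in\Delta_b).
\end{equation}
Now $\mu_{M_b}-\nu_b=\sum_{\alpha\in\Delta_b}\delta_\alpha(\tilde\alpha^\vee)_{M_b}$, where $\tilde\alpha$ is an absolute simple root above $\alpha$. Each $(\tilde\alpha^\vee)_{M_b}$ is an average of positive coroots. So $\nu_b\le\mu_{M_b}\le\mu^\diamond$, where $\mu^\diamond$ is the Galois average of $\mu$. This proves the assertion.

\emph{Step 2: choice of a dense reduction.} For a standard parabolic $MN$ with $M\supset M_b$, we use a superscript $M$ for objects attached to the group $M$. Let $\alpha$ be a relative simple root of $M$ and $P'=P_\alpha\cap M$. We shall use the following observation twice.
\begin{enumerate}
\item[$(\dagger)$] Let $x'\in N^-(B_{dR})y'$, where the $M$-bundle $\E^M_{b,y'}$ has slope vector $0$. Let $s$ be a reduction of $\E_b^M$ to $P'$ with $\deg^M_\alpha s_{y'}>0$. Then the induced reduction of $\E_{b,x'}$ to $P'N^-$ has a nilradical of positive degree.
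\end{enumerate}
Indeed, the contribution of $\mathfrak n^-$ to this degree is $0$.

We claim that there are such $M$ and $\alpha$, with $(\mu-\nu_b)_M=0$, and a dense reduction $s$ of $\E^M_b$ to $P'$ with
\begin{equation}\label{E:positive}
\deg^M_\alpha s+\lan\mu,\omega_\alpha^M\ran>0.
\end{equation}
If $\delta_\alpha>0$ for some $\alpha\in\Delta_b$, take $M=G$ and use Proposition \ref{P:nonbasic}.

Otherwise take $M=M_b$. Then \eqref{E:sandwich} consists of equalities. So $(\mu-\nu_b)_M=0$, the bundle $\E^M_{b,y}$ has slope vector $0$, and $\mu-\lambda$ is a sum of positive coroots of $M$. If $\E^M_{b,y}$ were semi-stable, then $\ad\E_{b,x}$ would be an iterated extension of semi-stable bundles of slope $0$, and $x$ would be admissible. So there are $\alpha$ and a reduction $s_0$ of $\E_b^M$ to $P'$ with $\deg^M_\alpha(s_0)_y>0$. By (R2), $s_0$ satisfies \eqref{E:positive}.

Since $b$ is basic in $M$, we have $\deg^M_\alpha s_0\le0$. Suppose that equality holds. Then the nilradical of $s_0$ is a subbundle of degree $0$ of the trivial bundle $\ad\E_b^M$, so $s_0$ is constant. By $(\dagger)$ this contradicts the weak admissibility of $x$. Hence $\deg_\alpha^Ms_0<0$, and Proposition \ref{P:basic} for $M_{ad}$ proves the claim.

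\emph{Step 3: specialization.} Write $P'=M'N'$, and let $nP'$, with $n\in N'^-(\Frac R)$, be the period of $s$. Choose a $\Qb$-point $(n_1,n_2)$ of $N^-\times(U^-\cap M')$ which is generic over $\Q_p$. Since $n$ is generic over $\Qb$, the point
\[g=n_1nn_2\in U^-(\Frac R)\]
is generic over $\Q_p$, and hence over $F$.

For $y\in G(F)$, the set $U^-\cap yBw_0B$ is the non vanishing locus of a non zero polynomial over $F$ on the affine space $U^-$. These polynomials come from translates of one function on $G$, so their degrees have a common bound $D$. Let $q\in R$ be a common denominator of the coordinates of $g$. Apply Lemma \ref{L:special} to the $F$-span of $q$ and all $q^D\Psi(g)$, where $\Psi$ runs over the polynomials over $F$ of degree $\le D$. We obtain $a\in K^\flat$ such that $g(a)\in U^-(B_{dR}^+)^{\Gamma_K}$, and $\theta(g(a))\in yBw_0B$ for all $y\in G(F)$.

The dominant cocharacter $\mu$ is defined over $E$, so
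\[x'=g(a)t^\mu\in\Gr_\mu(K).\]
By Lemma \ref{L:position}, every constant reduction of $\E_b$ to $P_\beta$ has degree at most $\lan w_0(\mu-\nu_b),\omega_\beta\ran$ after modification by $x'$. This is $\le0$ by Step 1, because $-w_0$ permutes the $\omega_\beta$. So $x'$ is weakly admissible.

Extend $u\mapsto a$ to an embedding $\Omega_0\to C^\flat$, and let $s_a$ be the pullback of $s$. Then $\hat s_a=n(a)P'$. We have $x'=n_1y'$ with $y'=n(a)n_2t^\mu\in\Gr_{M,\mu}(C)$, and $\E^M_{b,y'}$ has slope vector $(\mu-\nu_b)_M=0$. By (R2), $\deg^M_\alpha(s_a)_{y'}$ is the left side of \eqref{E:positive}. By $(\dagger)$, $\ad\E_{b,x'}$ has a subbundle of positive degree. So $x'$ is not admissible.
\end{proof}

\section{Fully Hodge-Newton decomposable pairs}

We return to an arbitrary reductive group $G$ and combine the last two sections. Consider the condition
\[(\ast)\qquad\mu\text{ is minuscule,}\quad\text{or}\quad K\text{ is deep,}\quad\text{or}\quad\wt K\text{ is shallow.}\]
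It holds for every $\mu$ if $K=\wt K$. So it always holds after replacing $K$ by $\wt K$. Theorems \ref{T:shallow} and \ref{T:deep} give the following.

\begin{corollary}\label{C:general}
Let $b$ be arbitrary and assume $(\ast)$. Then $\Gr^a_{\mu,b}(K)=\Gr^{wa}_{\mu,b}(K)$ if and only if $K$ is shallow or $\Gr^a_{\mu,b}=\Gr^{wa}_{\mu,b}$.
\end{corollary}

For non basic $b$, the last equality is expressed in group theoretic terms in \cite{Ch2} Theorem 4.1 and \cite{Wu} Theorem 4.2. For basic $b$ we obtain our main theorem.

\begin{theorem}\label{T:main}
Let $[b]\in B(G,\mu)$ be basic, and let $K$ be a complete extension of $\breve E$ satisfying $(\ast)$. Then the following are equivalent:
\begin{enumerate}
\item $B(G,\mu)$ is fully Hodge-Newton decomposable, or $K$ is shallow;
\item $\Gr^a_{\mu,b}(K)=\Gr^{wa}_{\mu,b}(K)$;
\item $\Gr_{\mu^{-1}}^{Newt=[b]}(K)=\Gr_{\mu^{-1}}^{HN=[b]}(K)$.
\end{enumerate}
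\end{theorem}
\begin{proof}
Apply Corollary \ref{C:general} to $(G,\mu,b)$ and to $(G,\mu^{-1},1)$, and use \eqref{E:Shen}.
\end{proof}

In the shallow case the comparison extends to all strata.

\begin{corollary}
If $K$ is shallow and satisfies $(\ast)$, then $\Gr_{\mu^{-1}}^{Newt=[b']}(K)=\Gr_{\mu^{-1}}^{HN=[b']}(K)$ for every $[b']\in B(G,\mu)$.
\end{corollary}
\begin{proof}
Let $x\in\Gr_{\mu^{-1}}(K)$. By Theorem \ref{T:shallow}, the canonical reduction of $\E_{1,x}$ comes from a parabolic subgroup defined over $\Q_p$. So for each representation $V$, the Harder-Narasimhan filtration of the bundle $\E_{1,x}(V)$ is induced by $\Q_p$-subspaces of $V$. It is then also the Harder-Narasimhan filtration of the modification, in the sense of \cite{Sh} subsection 2.3. Hence the Newton vector and the Harder-Narasimhan vector of $x$ agree.
\end{proof}

\section{Non minuscule cocharacters: a counterexample}

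In this last section we show that $(\ast)$ cannot be dropped.

\begin{theorem}\label{T:counter}
There is a shallow complete extension $K$ of $\Qb$ such that, for $G=\GL_2$, $\mu=(2,-2)$ and $b=1$, we have $\Gr^a_{\mu,b}(K)\ne\Gr^{wa}_{\mu,b}(K)$.
\end{theorem}

As $\mu^{-1}$ is conjugate to $\mu$, both (2) and (3) of Theorem \ref{T:main} fail for this field, while (1) holds.

\subsection{A field of characteristic $p$}
Fix multiplicatively independent $\rho,r_1,r_2\in(0,1)$ with $r_1^2<r_2<r_1$. Let $L_0$ be the completion of $k(T_1,T_2)$ for the Gauss norm with $|T_i|=r_i$. Its elements are the convergent series $\sum_{(i,j)\in\Z^2}c_{ij}T_1^iT_2^j$. Put $L_n=L_0^{1/p^n}$, and let $L$ be the completion of $\bigcup L_n$. The group $\Gamma=1+p^2\Z_p$ acts on $L$, continuously and isometrically, by $\epsilon_i\mapsto\epsilon_i^\gamma$, where $\epsilon_i=1+T_i$.

\begin{lemma}\label{L:noinv}
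We have $L^\Gamma=k$.
\end{lemma}
\begin{proof}
We first reduce to $L_0$ by Tate's method of normalized traces. The elements $T_1^iT_2^j$ with $i,j\in p^{-n}\Z\cap[0,1)$ form an orthogonal $L_0$-basis of $L_n$. The elements $\epsilon_1^i\epsilon_2^j$ with the same indices have the same $k$-span. Let $\pi:\bigcup L_n\to L_0$ be the coefficient of $1$ in this second basis. It is $\Gamma$-equivariant and has norm at most $(r_1r_2)^{-1}$, so it extends to $L$. The maps $\varphi^{-n}\pi\varphi^n:L\to L_n$ are uniformly bounded equivariant projections. They converge pointwise to the identity. So it suffices to show that $L_0^\Gamma=k$.

For $\gamma=1+p^m$ we have $\gamma T_i=T_i(1+\eta_i)$ with $|\eta_i|=r_i^{p^m-1}$. Let $D_i=T_i\,\partial/\partial T_i$. If $x\in L_0^\Gamma$, then expanding $\gamma x-x=0$ gives
\[|\eta_1D_1x+\eta_2D_2x|\le|x|\,|\eta_1|^2 .\]
As $m\to\infty$, both $|\eta_2/\eta_1|$ and $|\eta_1^2/\eta_2|$ tend to $0$. So $D_1x=0$, and then $D_2x=0$. Thus $x$ is the $p$-th power of an element of $L_0$, which is again invariant. Hence $x\in\bigcap_nL_0^{p^n}=k$.
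\end{proof}

\subsection{The field $K$}
Let $\Hc=\Hc_\rho(L)$. Take variables $Y_y$ indexed by $y\in\coprod_n\Gamma/\Gamma^{p^n}$, and let $\Hc'$ be the completion of $\Hc(Y)$ for the Gauss norm with $|Y_y|=1$. The group $\Gamma$ acts on $\Hc$ and permutes the variables. We define
\[K=(\Hc')^\Gamma .\]
For open subgroups $U\subset U_0$ of $\Gamma$, the element $Y_U/\sum_{y\in U_0/U}Y_y$ is $U$-invariant and has absolute value $1$. Its conjugates under $U_0/U$ add up to $1$. Lemma \ref{L:average}, applied to smaller and smaller $U_0$, shows that $\bigcup_U(\Hc')^U$ is dense in $\Hc'$. This union is a Galois extension of $K$ with group $\Gamma$. So $\Hc'\subset C$, and $\Gamma_K$ acts on $\Hc'$ through $\Gamma$.

\begin{lemma}\label{L:tilt}
We have $(\Hc')^\flat=L$. Consequently $K^\flat=k$, and $K$ is shallow.
\end{lemma}
\begin{proof}
The monomials $p^n[T_1]^i[T_2]^j$, with $n\in\Z$ and $i,j\in\Z[1/p]$, have distinct absolute values. Those with absolute value in $(\rho,1]$ form a $k$-basis of $\Ol_\Hc/p$. The maximal ideal of this ring consists of nilpotent elements, so
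\[\Ol_{\Hc'}/p=(\Ol_\Hc/p)\otimes_kk(Y).\]
A $p^e$-th power in this ring is a combination of monomials with $p^e\mid n$, with coefficients in $k(Y)^{p^e}$. An element which is a $p^e$-th power for every $e$ is therefore a $k$-linear combination of monomials with $n=0$. So it is the class of $[c]$ for some $c\in\Ol_L$.

It follows that every $a\in(\Hc')^\flat$ with $|a|\le1$ is within $\rho$ of $L$. Applying this to $a^{1/p^e}$ shows that $a$ is within $\rho^{p^e}$ of $L$. Hence $a\in L$. The second assertion follows from Lemma \ref{L:noinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Put $l_i=\log[\epsilon_i]\in\BB_L^{\varphi=p}$. An element $\gamma\in\Gamma$ multiplies both $l_1$ and $l_2$ by $\gamma$. They are linearly independent over $\Q_p$, because $r_1$ and $r_2$ are multiplicatively independent. So they have no common zero on $X_{C^\flat}$, and they define a subbundle $\Ol(-1)\subset\Ol^2$.

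The map $\theta:\BB_L\to\Hc\subset C$ is injective. Hence $w=l_2/l_1$ lies in $(B_{dR}^+)^{\Gamma_K}$, and $\theta(w)\notin\Q_p$. The lattice
\[\xi^{-2}B_{dR}^+(e_1+we_2)\oplus\xi^2B_{dR}^+e_2\]
is a point $x\in\Gr_\mu(K)$. In $\E_{1,x}$ the above subbundle has degree $-1+2=1$, so $x$ is not admissible.

A non zero vector $ae_1+ce_2\in\Q_p^2$ equals $a(e_1+we_2)+(c-aw)e_2$, and $c-aw$ is a unit of $B_{dR}^+$. So every rational line defines a subbundle of degree $-2$ in $\E_{1,x}$. Thus $x$ is weakly admissible, and $K$ is shallow by Lemma \ref{L:tilt}.
\end{proof}

\end{document}
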